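# Enumerating the Special Alternating Knots and the Alternating Knots of a Given Genus

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

Alternating knots have been tabulated since the time of Kirkman, Little and Tait. In recent decades the tables were extended by J. Hoste, M. B. Thistlethwaite and J. Weeks [7] and by S. Rankin, J. Schermann and O. Smith [15]. For alternating *links* there is also an exact theory: C. Sundberg and M. B. Thistlethwaite [18] derived their rate of growth from W. T. Tutte's census of planar maps [21]. For *knots*, the requirement of a single component has blocked such calculations. J. L. Jacobsen and P. Zinn-Justin [8] treated it by computer, H. Chapman [3] proved that a growth rate exists, and G. Schaeffer and P. Zinn-Justin [16] conjectured that the requirement changes the power of $n$ in the asymptotic formula. At fixed genus, A. Stoimenow and A. Vdovina [17] found the order of magnitude and bounded the leading coefficient. As far as we know, the families of knots that have been counted exactly, such as the 2-bridge knots of C. Ernst and D. W. Sumners [5], all have a tree-like structure.

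In this paper we impose the one-component condition exactly for the special alternating knots, whose configurations are described by arbitrary bipartite plane graphs. The number of rooted special knot configurations with $n$ crossings and genus $g$ turns out to be
$$\frac{1}{k(k+1)}\binom{2k}{k}\binom{k+g-1}{g}\binom{n}{k-1},\qquad k=n-2g .$$
This follows from a product formula in which the sizes of the regions are prescribed. We deduce that the number of rooted special knot configurations, and the number of prime ones, are each asymptotic to a constant times $\lambda^n n^{-3}$, with $\lambda$ explicit. For special links the power is $n^{-5/2}$, so in this class the one-component condition does change the exponent.

We then apply the method to *all* prime alternating knots, counted by knot type. We show that the number with genus $g\ge2$ and $n$ crossings is
$$\frac{T_g}{2^{4g+2}\,(6g-3)!}\;n^{6g-4}+O(n^{6g-5}),$$
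whatever the parity of $n$. We find the generating function of the integers $T_2=18$, $T_3=1100$, $T_4=110334,\dots$, and we determine their exact rate of growth, which was only bounded in [17].

## 2. Introduction

A *configuration* of a link is a connected regular projection to the oriented 2-sphere. It admits two alternating choices of over and under passes, which are mirror images, so we suppress them. It is *reduced* if it has no nugatory crossing. If a knot configuration has $n$ crossings and $k+1$ Seifert circles, then Seifert's surface has genus $g$, where $n=k+2g$. We call $g$ the genus of the configuration.

We rely on four facts about alternating knots.

- **(F1)** A reduced alternating configuration has the least possible number of crossings, and every minimal configuration of a prime alternating knot is alternating [13, 19].
- **(F2)** A reduced alternating configuration represents a prime knot if and only if its checkerboard graph has no cut vertex [10].
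- **(F3)** Any two reduced alternating configurations of a prime knot are related by flypes [11].
- **(F4)** Seifert's surface for an alternating configuration has least genus [4].

From [6] we use Lagrange inversion, Pringsheim's theorem and the following case of the transfer theorem. Suppose that a power series is analytic in $\{|z|<r+\varepsilon,\ |\arg(z-r)|>\theta\}$ for some $\theta<\pi/2$. Suppose also that near $r$ it equals a polynomial plus $c\,(r-z)^2\log(r-z)+O(|r-z|^{5/2})$, with $c\neq0$. Then its coefficients are asymptotic to a nonzero multiple of $r^{-n}n^{-3}$.

The Catalan numbers will be written $C_k$. They are the moments of a measure on $[0,4]$:
$$C_k=\frac1{k+1}\binom{2k}k=\int_0^4s^k\,d\nu(s),\qquad d\nu=\frac1{2\pi}\sqrt{\frac{4-s}{s}}\;ds .$$

Our approach is to express the one-component condition as a signed sum over spanning trees, and then to sum over all configurations before carrying out any cancellation. The expansion in trees is that of K. Murasugi and A. Stoimenow [14] for the Alexander polynomial, and cutting a map along a spanning tree is due to R. C. Mullin [12]. The new point is that, for special configurations, the signs do not obstruct Mullin's decomposition.

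## 3. A Determinant That Detects Knots

**Definition 1.** An oriented link configuration is *special* if no Seifert circle has crossings attached on both of its sides. Each Seifert circle then bounds a region. The *graph* $G$ of the configuration has a vertex in each of these regions and an edge through each crossing. A vertex is black if its region lies to the left of its Seifert circle, and white otherwise. Every edge joins a black vertex to a white one, and we direct it from black to white.

The graph $G$ is a checkerboard graph of the configuration. Every connected plane graph with at least one edge and a proper 2-colouring arises from exactly one special configuration. We say that $G$ is *unicursal* if the configuration has one component. A *root* is a chosen edge, that is, a chosen crossing, and the *root face* is the face on its left.

A knot is *special alternating* if it has a special alternating configuration. An alternating configuration is special exactly when all of its crossings have the same sign, so flypes preserve the property.

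Let $f_0,f_1,\dots,f_h$ be the faces of $G$, where $f_0$ is the root face. Let $e_{ij}$ be the number of edges with $f_i$ on the left and $f_j$ on the right, and put
$$Q=(e_{ij}-e_{ji})_{1\le i,j\le h}.$$

**Lemma 1.** *If $G$ is unicursal then $\det Q=1$. Otherwise $\det Q=0$.*

*Proof.* Seifert's surface $F$ has a disc for each vertex and a half-twisted band for each edge. For each face $f_i$, draw a closed curve $c_i$ on $F$ that follows the boundary of $f_i$. The curves $c_1,\dots,c_h$ form a basis of $H_1(F;\mathbb Z)$.

The curves do not meet in the discs. In each band, the half twist forces the curves of the left and right faces to cross once. All bands, read from black to white, look alike, so this crossing always has the same sign. Thus $\pm Q$ is the matrix of the intersection form of $F$. That form is symplectic and unimodular if $\partial F$ is connected, and it is degenerate otherwise. ∎

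**Definition 2.** Let $\tau$ be a spanning tree of the dual graph, rooted at $f_0$. Each face $f\ne f_0$ is attached to its parent across an edge of $G$. Give $f$ the sign $+1$ if it lies to the left of that edge, and $-1$ otherwise. The *sign* of $\tau$ is the product of these signs.

**Lemma 2.** *The sum of the signs of the spanning trees of the dual graph is $1$ if $G$ is unicursal, and $0$ otherwise.*

*Proof.* Give a dual arc leaving a face $f$ the weight $+1$ if $f$ lies to the left of the edge crossed, and $-1$ otherwise. The directions of the edges alternate around each face, so the weights leaving it add up to zero. (The two arcs of a dual loop cancel each other.) The weighted Laplacian, with the row and column of $f_0$ deleted, is therefore $-Q=Q^{\mathsf T}$. By the directed matrix-tree theorem [20], its determinant is the sum of the signs. Now apply Lemma 1. ∎

## 4. The Counting Process

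A unicursal graph of genus $g$ with $n$ edges has $k+1=n-2g+1$ vertices and $2g+1$ faces, each of even degree.

**Theorem 1.** *Let $m\ge1$ and $n_1,n_2,\dots\ge0$ be integers with $\sum n_j=2g$. Put $n=m+\sum jn_j$ and $k=n-2g$. Consider the rooted special knot configurations whose graph has a root face of degree $2m$ and, for each $j$, exactly $n_j$ other faces of degree $2j$. Their number is*
$$\frac mk\;C_k\binom{k+g-1}{g}\frac{(2g)!}{\prod_j n_j!}.$$

*Proof.* By Lemma 2, the required number is the sum of the signs of all pairs $(G,\tau)$, where $G$ runs over *all* rooted 2-coloured plane graphs with the given face degrees.

The edges not crossed by $\tau$ form a spanning tree of $G$ with $k$ edges. Cutting the sphere along this tree leaves a $2k$-gon, assembled from the faces of $G$ in the pattern $\tau$. Conversely, such an assembly can be closed up to a sphere by any of the $C_k$ non-crossing pairings of its sides. The colours alternate around the $2k$-gon, and paired sides have an even number of sides between them, so every pairing respects the colours. The sign of $\tau$ depends only on the assembly. The required number is therefore $C_k$ times the signed number of assemblies.

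Give each non-root face of degree $2j$ the weight $p_j$, and each unglued side the weight $\sqrt z$. Call a side of a face a *left side* if the face lies to its left, and a *right side* otherwise. A face of degree $2j$ has $j$ sides of each kind, and a left side is always glued to a right side. Let $U$ and $V$ be the signed generating functions for what may hang from a right side and from a left side, respectively. A face hanging from a right side is attached by one of its own left sides, and so has sign $+1$. Hence
$$U=\sqrt z+\sum_jp_jU^jV^{j-1},\qquad V=\sqrt z-\sum_jp_jU^{j-1}V^{j}.$$
Put $R=UV$ and $P(R)=\sum_jp_jR^{j-1}$. The equations become $U(1-P)=\sqrt z$ and $V(1+P)=\sqrt z$, and their product is
$$R\,\bigl(1-P(R)^2\bigr)=z.\tag{1}$$

The root face contributes $R^m$. By Lagrange inversion,
$$[z^k]R^m=\frac mk[R^{k-m}](1-P^2)^{-k}=\frac mk\sum_g\binom{k+g-1}{g}[R^{k-m}]P^{2g}.$$
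Since $k-m=\sum(j-1)n_j$, the coefficient of $\prod p_j^{n_j}$ in $[R^{k-m}]P^{2g}$ is $(2g)!/\prod n_j!$. ∎

**Corollary 1.** *The number of rooted special knot configurations with $n$ crossings and genus $g$ is*
$$\frac{C_k}{k}\binom{k+g-1}{g}\binom{n}{k-1},\qquad k=n-2g\ge1 .$$

*Proof.* Set every $p_j=1$ in $P^{2g}$ and sum over $m$, using
$$\sum_mm\,[R^{k-m}](1-R)^{-2g}=[R^{k-1}](1-R)^{-2g-2}=\binom{k+2g}{k-1}.\qquad∎$$

Summing over $g$ gives the total number $M_n$ of rooted special knot configurations. We write
$$M(t)=1+\sum_{n\ge1}M_nt^n=1+t+2t^2+6t^3+22t^4+93t^5+430t^6+2110t^7+\cdots .$$

## 5. The Prime Configurations

Let $B_n$ be the number of rooted unicursal graphs with $n$ edges and no cut vertex, and put $B(z)=1+\sum_{n\ge1} B_nz^n$. By (F1)–(F3), for $n\ge3$ the number $B_n$ counts the rooted oriented minimal configurations of the prime special alternating knots with $n$ crossings.

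A rooted graph is obtained from the block containing its root by inserting a rooted graph, possibly empty, at each corner. Each insertion is a connected sum, so the result is unicursal exactly when all of the parts are. Therefore
$$M(t)=B\bigl(tM(t)^2\bigr),\tag{2}$$
which gives $B(z)=1+z+z^3+6z^5+43z^7+\cdots$.

These values agree with the tables. The knots $5_1$ and $5_2$ have $1$ and $5$ rooted configurations, and $7_1,\dots,7_5$ have $1,7,7,7$ and $21$.

The following lemma will be used both here and in Section 6.

**Lemma 3.** *Let $\sigma(\xi)$ be analytic near a real point $\xi_0$, with $\sigma(\xi_0)=4$. Let $f(s,\xi)$ be analytic near $[0,4)\times\{\xi_0\}$. Suppose that near $(4,\xi_0)$ we have $f=f_1+f_2\sqrt{\sigma-s}$, with $f_1,f_2$ analytic and $f_2(4,\xi_0)\ne0$. Then, for $\delta=\sigma(\xi)-4>0$,*
$$\int_0^4f\,d\nu=g_1(\xi)+g_2(\xi)\,\delta^2\log\delta ,$$
*where $g_1,g_2$ are analytic at $\xi_0$ and $g_2(\xi_0)\neq0$.*

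*Proof.* Up to analytic terms, the integral is
$$J=\int_{4-\varepsilon}^4f_3(s,\xi)\sqrt{(4+\delta-s)(4-s)}\,ds,$$
where $f_3$ is analytic and $f_3(4,\xi_0)\neq0$. Treat $\delta$ as an independent complex variable. When $\delta$ circles the origin, $J$ changes by $\pm2$ times the integral from $4$ to $4+\delta$. The substitution $s=4+\delta\theta$ shows that this is $\delta^2$ times a nonvanishing analytic function. So for a suitable $g_2$, the function $J-g_2\delta^2\log\delta$ is single-valued and bounded, and hence analytic. ∎

Let $v=0.43480\ldots$ be the root in $(0,1)$ of $(1-v^2)^2=8v^3$, and put
$$\rho=\frac{2v^3}{1+v^2}=0.13826\ldots$$

**Proposition 1.** *The function $M$ continues analytically along every path that avoids the finite set*
$$\Sigma=\{0,\pm1,\pm3\sqrt3\,i\}\cup\Bigl\{\frac{2w^3}{1+w^2}\ :\ (1-w^2)^2=8w^3\Bigr\}.$$
*Near $\rho$ we have $M=g_1(t)+g_2(t)(\rho-t)^2\log(\rho-t)$, with $g_1,g_2$ analytic and $g_2(\rho)\ne0$. Moreover, $M(\rho)<1.3$.*

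*Proof.* In (1), set $p_j=t$ for all $j$, and put $z=ts$ and $w=P(R)=t/(1-R)$. The proof of Theorem 1 gives $M(t)=\sum_kC_kt^k[z^k](1-R)^{-1}$. That is,
$$M(t)=\frac1t\int_0^4w\,d\nu(s),\qquad\text{where}\quad s=\frac{(w-t)(1-w^2)}{tw},\tag{3}$$
and $w$ is the branch that equals $t$ at $s=0$.

For $t\neq0$, the variable $s$ is a rational function of $w$ of degree three. Its finite critical points are the roots of $2w^3=t(1+w^2)$, and the corresponding critical values are $(1-w^2)^2/(2w^3)$. Two critical values coincide only if the critical points do, and this happens only for $t^2=-27$. A critical value equals $0$ only for $t=\pm1$, and it equals $4$ only on the second set in $\Sigma$. Away from $\Sigma$ we may therefore deform the path of integration so that it avoids the moving critical values. This continues $M$.

For $0<t\le\rho$, the variable $s$ increases from $0$ at $w=t$ to a nondegenerate maximum $\sigma(t)$. This maximum decreases with $t$, with $\sigma'\neq0$, and $\sigma(\rho)=4$, attained at $w=v$. Lemma 3 gives the stated form at $\rho$.

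Finally, at $t=\rho$ write $w/\rho=\sum\eta_ks^k$. By Lagrange inversion all $\eta_k\ge0$, and
$$\eta_0=1,\qquad \eta_1=\frac{\rho}{1-\rho^2},\qquad \eta_2=\frac{\rho^2(1+\rho^2)}{(1-\rho^2)^3}.$$
Also $\sum\eta_k4^k=v/\rho$. Since $C_k\le\frac5{64}4^k$ for $k\ge3$,
$$M(\rho)=\sum\eta_kC_k\le1+\eta_1+2\eta_2+\tfrac5{64}\bigl(v/\rho-1-4\eta_1-16\eta_2\bigr)<1.3.\qquad∎$$

The second set in $\Sigma$ consists of $\rho$, a real number greater than $16$, and a conjugate pair $t_0,\bar t_0$. Here $t_0\approx0.2096+0.2125i$, so $|t_0|>0.29$ and $0<\arg t_0<46^\circ$.

Equation (2) now has to be inverted. The analogous inversion for tree-rooted maps was carried out in [1].

**Theorem 2.** *Let $r=\rho\,M(\rho)^2$, with $M(\rho)$ given by (3). There are positive constants $c,c'$ such that*
$$M_n\sim c\,\rho^{-n}n^{-3},\qquad B_n\sim c'\,r^{-n}n^{-3}.$$
*Neither $M$ nor $B$ is an algebraic function.*

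*Proof.* The only nonzero point of $\Sigma$ in $|t|\le\rho$ is $\rho$. So the first formula follows from Proposition 1 and the transfer theorem.

Put $\phi(t)=tM(t)^2$. The coefficients in (2) are nonnegative and $M'(\rho)$ is finite. Hence $B$ and $B'$ converge on $|z|\le r$, and $B(r)=M(\rho)$. From $M(\rho)<1.3$ we obtain $r<0.234$ and, on the disc $|z|\le r$,
$$|B(z)-1|<0.3,\qquad|B(z)-1-z|\le M(\rho)-1-\rho M(\rho)^2<0.07 .$$
The inverse of $\phi$ is $t(z)=z/B(z)^2$. It has a bounded derivative on the disc, and $|t(z)|<1$ there.

Let $|z_0|=r$ with $z_0\ne r$. We claim that $t(z_0)\notin\Sigma$. There are two cases to exclude.

*Case 1: $t(z_0)=\rho$.* Since $B_0=B_1=1$, we have $|B(z_0)|<B(r)$. Thus $|t(z_0)|>\rho$, a contradiction.

*Case 2: $t(z_0)=t_0$ or $\bar t_0$.* Since $|\arg B(z_0)|<18^\circ$, we have $|\arg z_0|<46^\circ+36^\circ$, so $\operatorname{Re}z_0>0$. Then $|B(z_0)|>0.93$, and $|t(z_0)|<0.234/0.93^2<0.28$. This is again a contradiction.

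Continue the identity $\phi(t(z))=z$ to $z_0$ along a path in the disc whose image avoids $\Sigma$. The resulting branch of $\phi$ is analytic at $t(z_0)$. Its derivative there is nonzero, because $t'(z)$ is bounded. Therefore $t(z)$ is analytic at $z_0$, and so is $B=\sqrt{z/t(z)}$.

Near $\rho$, the function $\phi$ has the same form as $M$, and $\phi'(\rho)>0$. Inverting it in a sector $|\arg(r-z)|<\pi-\varepsilon$ gives
$$t(z)=\text{polynomial}+c''(r-z)^2\log(r-z)+O(|r-z|^{5/2}),\qquad c''\neq0 .$$
The function $B$ has an expansion of the same kind, and the transfer theorem applies. An algebraic function has no logarithmic singularity, which proves the last statement. ∎

Numerically, $1/\rho\approx7.232$ and $1/r\approx4.88$. For comparison, the number of rooted special configurations with any number of components is $3\cdot2^{n-1}(2n)!/(n!\,(n+2)!)$ by [21]. This is of order $8^nn^{-5/2}$.

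## 6. The Knots of a Given Genus

We now turn to knot types, unoriented and taken up to mirror image. Let $K(n,g)$ be the number of prime alternating knots, special or not, with crossing number $n$ and genus $g$.

### 6.1 The leading coefficient

**Definition 3.** A *triangulation* is a plane graph all of whose faces have degree three. It is *simple* if it has no loops or multiple edges, and it is *rooted* by choosing a directed edge. In a simple triangulation with $2g+1$ vertices, a *spanning cactus* is a set of $g$ faces whose union is connected and contains every vertex. Let $T_g$ be the number of rooted simple triangulations with $2g+1$ vertices, each equipped with a spanning cactus.

Let $H$ be a 3-connected cubic plane graph with $4g-2$ vertices, and let $h(H)$ be the number of spanning cacti of its dual. Subdivide each edge of $H$ into a path, so that the resulting graph $G$ is bipartite. A proper colouring of $G$ restricts to an arbitrary colouring $\epsilon:V(H)\to\{\pm1\}$, with black written as $+1$. The path replacing the edge $ab$ has odd length exactly when $\epsilon_a\ne\epsilon_b$.

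The expansion in the next proof is a case of the Pfaffian tree theorem of G. Masbaum and A. Vaintrob [9].

**Lemma 4.** *Whether $G$ is unicursal depends only on $\epsilon$. For $g\ge2$, exactly $2^{2g-3}h(H)$ colourings make $G$ unicursal with an even number of edges, and the same number make it unicursal with an odd number.*

*Proof.* Regard the faces $f_1,\dots,f_{2g}$ as a basis of a vector space, and put $f_0=0$. Let $\Omega=\sum f_{\rm left}\wedge f_{\rm right}$, summed over the edges of $G$. Then
$$\Omega^g/g!=\operatorname{Pf}(Q)\,f_1\wedge\dots\wedge f_{2g}.$$
Along the path from $a$ to $b$ the terms alternate in sign, and they add up to $\frac12(\epsilon_a-\epsilon_b)f_{\rm left}\wedge f_{\rm right}$. Hence $\Omega=\frac12\sum_a\epsilon_a\omega_a$, where, for the three faces $f,f',f''$ around $a$ in the appropriate cyclic order,
$$\omega_a=f\wedge f'+f'\wedge f''+f''\wedge f=(f-f')\wedge(f'-f'').$$
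By Lemma 1, this proves the first statement.

A product of $g$ of the forms $\omega_a$ is a wedge of $2g$ differences of faces. It equals $\pm f_1\wedge\dots\wedge f_{2g}$ if these differences form a spanning tree on the faces, and it is zero otherwise. Therefore
$$\operatorname{Pf}(Q)=2^{-g}\sum_{Z}\pm\prod_{a\in Z}\epsilon_a ,$$
where $Z$ runs over the spanning cacti of the dual. Distinct monomials in $\epsilon$ are orthogonal, so the number of unicursal colourings is
$$\sum_\epsilon\operatorname{Pf}(Q)^2=2^{4g-2}\,4^{-g}\,h(H).$$

Since $H$ is cubic, the number $n$ of edges of $G$ satisfies $(-1)^n=\prod_a\epsilon_a$. This monomial has degree $4g-2>2g$, so it is orthogonal to $\operatorname{Pf}(Q)^2$. The two parities therefore occur equally often. ∎

The reduction to cubic graphs in the next proof is due to Stoimenow and Vdovina [17]. We include it in order to keep track of the constant.

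**Theorem 3.** *For each fixed $g\ge2$,*
$$K(n,g)=\frac{T_g}{2^{4g+2}\,(6g-3)!}\;n^{6g-4}+O(n^{6g-5}).$$

*Proof.* Take a reduced alternating configuration of a knot counted by $K(n,g)$. Form the graph whose vertices are its Seifert circles and whose edges are its crossings. By (F4), this graph has first Betti number $2g$.

If a Seifert circle has exactly one crossing on one of its sides, that crossing is nugatory. So every circle has degree at least two, and a circle of degree two or three has all of its crossings on one side. The circles of degree two are thus the bigons of twisted chains, which are negative groups in the terminology of [15].

Regard each maximal chain as a single edge. There remain $e\le6g-3$ edges, with equality exactly when all remaining circles have degree three. The configuration is determined by the $e$ chain lengths and by one of boundedly many arrangements in the sphere. We distinguish three cases.

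*Case 1: $e<6g-3$.* There are $O(n^{6g-5})$ such configurations.

In the other two cases the configuration is special, and its graph $G$ subdivides a bridgeless cubic plane graph $H$.

*Case 2: two edges of $H$ form a cut.* Two successive flypes move two crossings from one of these chains to the other, and change nothing else. We may therefore assume that one of the two chains has length at most two. This case contributes $O(n^{6g-5})$ knots.

*Case 3: $H$ is 3-connected.* By (F1), (F2) and (F4), every unicursal bipartite subdivision of such an $H$ with $n$ edges gives a knot counted by $K(n,g)$. At a cost of $O(n^{6g-5})$, we may assume that the lengths are distinct and at least two.

We claim that flypes then do not change $G$, up to a homeomorphism of the sphere. A flype involves an edge of $G$ and two tangles, placed either in parallel or in series with it. The parallel arrangement is impossible, since every edge has an end of degree two. In the series arrangement, deleting the edge leaves a 2-connected graph with at most two pendant paths, so one of the two tangles is part of the same chain. The flype then leaves the configuration unchanged or turns it over. This proves the claim.

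By (F3), two of our subdivisions give the same knot exactly when they are isomorphic. Here we use Whitney's theorem that $H$ has only one embedding in the sphere, up to homeomorphism. Since the lengths are distinct, $\operatorname{Aut}H$ acts freely on the length vectors.

Opposite colourings prescribe the same parities for the lengths. By Lemma 4, there are $2^{2g-4}h(H)$ admissible parity vectors whose sum has the parity of $n$. Each is realized by
$$\frac{(n/2)^{6g-4}}{(6g-4)!}+O(n^{6g-5})$$
length vectors with sum $n$. Finally, the dual of $H$ is a simple triangulation with $4(6g-3)/|\operatorname{Aut}H|$ rootings, so
$$\sum_H\frac{h(H)}{|\operatorname{Aut}H|}=\frac{T_g}{4(6g-3)} .$$
Multiplying these three quantities gives the result. ∎

### 6.2 The cacti

To compute $T_g$ we first allow loops and multiple edges. We also allow edges, as well as faces, to be chosen. A suitable negative weight on the chosen edges will then cancel all the unwanted objects. Negative weights on forests are put to related use in [2].

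**Definition 4.** A *choice* in a plane graph is a set of non-loop edges and of inner triangular faces with three distinct vertices. A choice of $i$ faces and $j$ edges has weight $u^iy^j$. Its *incidence graph* joins each chosen object to its vertices, and contains all vertices of the plane graph.

A *monogon* is a plane graph bounded by a loop, with all inner faces triangular. A *digon* is defined in the same way, but is bounded by two edges joining distinct vertices $a$ and $b$. A single edge also counts as a digon. We define three series in $u$ and $y$.

- $\Lambda$ is the total weight of monogons with a choice whose incidence graph is a tree.
- $D$ is the total weight of digons with a choice whose incidence graph is a tree.
- $A$ is the total weight of digons with a choice whose incidence graph consists of two trees, one containing $a$ and the other $b$.

**Lemma 5.** *Let $w=s+O(s^3)$ be the solution of $w=s(1+yw^2+uw^3)$. Writing $\ell=3i+2j$, we have*
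$$\Lambda=\int_0^4\frac{w-s}{s^2}\,d\nu=\sum_{i+j\ge1}\frac{\ell!\;C_{\ell-1}}{i!\,j!\,(2i+j+1)!}\,u^iy^j,\tag{4}$$
$$A=\int_0^4\frac{w^2}{s^2}\,d\nu=\sum_{i,j\ge0}\frac{2\,(\ell+1)!\;C_{\ell}}{i!\,j!\,(2i+j+2)!}\,u^iy^j.\tag{5}$$

*Proof.* When the incidence graph is a tree, the chosen objects form a tree-like union of triangles and edges in the sphere. Its complement is an $\ell$-gon with no vertices inside. Count such unions, rooted at a corner, with $s$ marking $\ell$. Their generating function $Y$ satisfies $Y=1+ys^2Y^2+us^3Y^3$, so $Y=w/s$.

For $\Lambda$, the boundary loop is attached at a corner. The remaining $(\ell+1)$-gon can be triangulated in $C_{\ell-1}$ ways.

For $A$, identify the two boundary edges and add the resulting edge, directed from $a$ to $b$, to the choice. We obtain two corner-rooted unions joined by that edge. If their boundary lengths add up to $\ell$, the complementary $(\ell+2)$-gon can be triangulated in $C_\ell$ ways.

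This proves the integral formulas, and Lagrange inversion gives the series. ∎

Put $T(x)=\sum_{g\ge1} T_gx^g$. Let $S_g$ count the rooted simple triangulations with a choice of $g$ faces whose incidence graph consists of two trees, one containing each end of the root edge. Put $S(x)=\sum_{g\ge1}S_gx^g$.

**Theorem 4.** *Let $y=y(u)=-2u-26u^2-1764u^3-\cdots$ be the power series defined by $\Lambda(u,y)=0$. Put $A=A(u,y(u))$ and $x=uA^6$. Then*
$$T(x)=-yA^4,\qquad S(x)=A-1 .$$
*In particular, $T(x)=2x+18x^2+1100x^3+110334x^4+\cdots$, and $T_g$ can be computed in time polynomial in $g$.*

*Proof.* Consider the face inside the boundary loop of a monogon. It cannot be chosen. If its third vertex is the base of the loop, removing it leaves two monogons. Otherwise, removing it leaves a digon. Thus $\Lambda=\Lambda^2+D$, and so $\Lambda=0$ implies $D=0$.

Next, cut a digon along all the edges joining $a$ to $b$. This leaves $m\ge0$ *pieces* lying between $m+1$ edges. Let $I_D$ be the total weight of a piece whose choice connects $a$ to $b$, and $I_A$ the total weight of a piece whose choice does not. In both, the two boundary edges are left unchosen. A digon counted by $A$ has no connecting edge or piece, and one counted by $D$ has exactly one. Hence
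$$A=\frac1{1-I_A},\qquad D=A^2\,(y+I_D).\tag{6}$$
We classify the pieces by the face on their first boundary edge.

*Case 1: the third vertex of that face is $a$ or $b$.* The piece consists of the face and a monogon. Such pieces contribute $2\Lambda=0$ to $I_A$, and nothing to $I_D$.

*Case 2: the third vertex is new.* Identify the two boundary edges. We obtain a triangulation whose root edge has no parallel edge.

For every other pair of distinct adjacent vertices, the edges joining them fill out a largest digon that avoids the root. Any two of these digons are nested or have disjoint interiors. A loop that is outermost, as seen from the root, borders a triangle whose other two sides are parallel edges. So every loop lies in one of the digons. Collapsing the maximal digons to edges therefore leaves a simple triangulation. Thus each piece arises exactly once by replacing the non-root edges of a rooted simple triangulation by digons.

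The choice within each inserted digon is of the kind counted by $A$ or of the kind counted by $D$. Since $D=0$, only the first kind contributes. A triangulation counted by $T_g$ has $2g+1$ vertices and $6g-3$ edges. One counted by $S_g$ has $2g+2$ vertices and $6g$ edges. Therefore
$$I_D=\sum_gT_gu^gA^{6g-4},\qquad I_A=\sum_gS_gu^gA^{6g-1}.$$
Substituting these in (6), with $D=0$, gives both formulas. ∎

### 6.3 The rate of growth

For $u>0$ and real $y$, the function $q(w)=1/w+yw+uw^2$ is strictly convex on $(0,\infty)$. The equation of Lemma 5 reads $q(w)=1/s$. Let
$$\mathcal U=\{(u,y):u>0,\ \min q<1/4\}.$$
On $\mathcal U$ we solve $q(w)=1/s$ on the decreasing branch of $q$, for all $s\in(0,4]$. The integrals in (4) and (5) then extend $\Lambda$ and $A$ analytically to $\mathcal U$. Since $\partial w/\partial y=-w/q'(w)>0$, we have $\partial\Lambda/\partial y>0$.

The region $\mathcal U$ lies below the curve on which $q=1/4$ and $q'=0$ have a common solution $w=\omega$. This curve is
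$$u=\frac{8-\omega}{4\omega^3},\qquad y=\frac{\omega-6}{2\omega^2},\qquad0<\omega<8 .\tag{7}$$
At each of its points, Lemma 3 applies to both integrals, with $\sigma=1/\min q$. In particular, $\Lambda$, $A$ and their first derivatives extend continuously to the curve, and $\partial\Lambda/\partial y$ remains positive.

**Theorem 5.** *The integral $\Lambda$ vanishes somewhere on the curve (7). Let $(u_*,y_*)$ be its zero there with least $u$, and put $x_*=u_*A(u_*,y_*)^6$. Then*
$$\lim_{g\to\infty}T_g^{1/g}=\frac1{x_*}.$$

*Proof.* By Theorem 4,
$$A=1+S(uA^6),\qquad -y=\sum_gT_gu^gA^{6g-4}.$$
So $A$, $x$ and $-y$ are power series in $u$ with nonnegative coefficients.

Continue $y(u)$ along the curve $\Lambda=0$ for as long as this curve stays in $\mathcal U$, say for $u<u_*$. The three functions are analytic on $[0,u_*)$. By Pringsheim's theorem their series converge there, and so do $T(x(u))$ and $S(x(u))$.

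Since $S_1=2$, we have $u\le x/(1+2x)^6<1$, so $u_*\le1$. If $u\le1$ and $y\le-4$, then $w(s)<s$ on $(0,4)$, and so $\Lambda<0$. Hence $y(u)$ decreases to a finite limit $y_*$. By the implicit function theorem, $(u_*,y_*)$ cannot lie in $\mathcal U$, so it is a zero of $\Lambda$ on (7). Since $\Lambda$ increases with $y$, no zero on (7) has smaller $u$. We conclude that the radius of convergence of $T$ is at least $x_*$.

Suppose that the radius is greater than $x_*$. Given an object counted by $S_g$, insert a vertex in the face to the left of the root edge, and choose the new face on the root edge. This shows that $S_g\le T_{g+1}$, so $S$ is also analytic at $x_*$. Thus $u=x/(1+S(x))^6$ is an analytic function of $x$ at $x_*$. Its derivative there is nonzero, because $y'(u)=-\Lambda_u/\Lambda_y$ and hence $x'(u)$ remain bounded as $u\to u_*$.

It follows that $x$, $A$ and $y$ are analytic functions of $u$ at $u_*$. So is $\delta=\sigma-4$, which is positive for $u<u_*$ and vanishes at $u_*$. By Lemma 3,
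$$0=\Lambda=g_1+g_2\,\delta^2\log\delta,\qquad g_2\ne0.$$
This makes $\log\delta$ meromorphic at $u_*$, which is impossible. Therefore $\limsup T_g^{1/g}=1/x_*$.

It remains to show that the limit exists. Let $\theta_g=\frac g{4g-2}T_g$ count those objects in which the face to the left of the root is chosen. The face to the right is then not chosen, since two chosen faces cannot share an edge.

Given two such objects, remove the left face of the first and the right face of the second, and glue them along these faces with their roots matched. The result is an object of the same kind. The triangles through its root edge are nested, so the two parts can be recovered from their sizes. Hence $\theta_{g+g'-1}\ge\theta_g\theta_{g'}$, and Fekete's lemma completes the proof. ∎

Numerical evaluation, which plays no part in the proof, gives $\omega\approx5.518$ and $1/x_*\approx255.6$. By Lemma 4, the number of 3-connected cubic planar graphs with a unicursal colouring, counted together with the colouring, grows at the rate $4/x_*\approx1.02\times10^3$. This is the rate that was placed between $400$ and $2^{20}/3^6\approx1438$ in [17].

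## 7. Summary

For special configurations, the one-component condition can be imposed exactly. It yields a product formula, an explicit growth rate, and the exponent $-3$ in place of the exponent $-5/2$ for links. For all prime alternating knots of a given genus, it yields the leading coefficient of the count and the growth of that coefficient with the genus.

The enumeration of all prime alternating knots by crossing number alone remains open, as does the exponent conjectured in [16]. In particular, Theorem 2 counts minimal configurations rather than their flype classes. We have divided out the flypes only at fixed genus.
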